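\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CR}{\mathcal R}
\newcommand{\CS}{\mathcal S}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CA}{\mathcal A}
\newcommand{\CH}{\mathcal H}
\newcommand{\ii}{\mathrm i}
\newcommand{\ud}{\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Minimax detection from the Radon transform\\ in inhomogeneous noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
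\maketitle

\begin{abstract}
We study the detection of a function on the unit disk from its Radon transform, observed in Gaussian white noise whose intensity varies from line to line. Ingster, Sapatinas and Suslina found the sharp asymptotics for one particular intensity, which makes the problem diagonal. We find them for measurable intensities under a summability condition. This covers line integrals in ordinary white noise. For every intensity of Muckenhoupt type we determine the separation rate, and show that the condition is necessary and sufficient for the rate of the diagonal problem to persist.
\end{abstract}

\section{Introduction}

In tomography, an image is accessible only through noisy integrals over lines. Minimax estimation of an image on the unit disk was studied in \cite{JS} and, with sharp constants, in \cite{CT}. Ingster, Sapatinas and Suslina \cite[Theorem 4.2]{ISS} treated detection. For smoothness parameter $p$ and noise level $\e$, they obtained the separation rate $\e^{4p/(4p+3)}$ and sharp asymptotics with a constant that contains $\zeta(3)$.

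Their theorem concerns a sequence model. This model arises when the noise is white with respect to the measure that makes the singular functions of the Radon transform orthonormal. Under other noise, including ordinary white noise added to the line integrals, the empirical coefficients are correlated. The general results on detection in inverse problems in \cite{ISS2,LLM,ILM} also use independent coordinates. Dependence is allowed in \cite{MS}, where rates are studied in the worst case over a class of noise distributions. Weighted white noise is treated in \cite{Erm2} for a directly observed signal. The singular value decompositions known for other weights on the lines (see \cite{MMZ}) require a different norm on the disk. We know of no sharp detection result for the Radon transform outside the diagonal case.

Here we remove the restriction to that case. We show that $\zeta(3)$ is one value of a spectral functional of the noise intensity, built from Toeplitz forms, and that it is the smallest value possible for a given total dose. No continuity or rotational symmetry of the intensity is needed. Within the Muckenhoupt class we find exactly when the rate $\e^{4p/(4p+3)}$ fails, and what replaces it.

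Section 2 describes the model and Section 3 recalls the minimax criteria. The results are stated in Section 4 and proved in the Appendix.

\section{Formulation of the problem}

\subsection{The Radon transform}

Let $H$ be the unit disk. A chord of $H$ is specified by its distance $u$ from the origin and the direction $\varphi$ of its normal, where $(u,\varphi)\in S=[0,1]\times[0,2\pi)$. As in \cite{ISS}, $\CR f(u,\varphi)$ is $\pi$ times the mean of $f$ over the chord, and $\ud\mu_0=2\pi^{-1}\sqrt{1-u^2}\,\ud u\,\ud\varphi$. Write $u=\cos\omega$. The complex Zernike polynomials $\phi_\nu$, $\nu=(j,l)\in\Z_+^2$, form an orthonormal basis of $L^2(H)$, and
\begin{equation}\label{svd}
\CR\phi_\nu(\cos\omega,\varphi)=\sqrt{\frac{\pi}{j+l+1}}\;\frac{\sin((j+l+1)\omega)}{\sin\omega}\,e^{\ii(j-l)\varphi}
\end{equation}
(see \cite{JS,CT}). We identify $f$ with its sequence of coefficients $\theta=\{\theta_\nu\}$. Polynomials correspond to finitely supported sequences, and $\bar f$ corresponds to $\theta^*_{jl}=\overline{\theta_{lj}}$.

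The chord has endpoints $e^{\ii s}$ and $e^{\ii t}$, where $s=\varphi+\omega$ and $t=\varphi-\omega$. Thus a function on $S$ is also a symmetric function of $(s,t)\in\T^2$, and we use the same letter for both. Integrals over $\T$ and $\T^2$ are taken with respect to normalized Lebesgue measure.

\subsection{The Gaussian white noise model}

We observe
\begin{equation}\label{model}
\ud Y_\e(u,\varphi)=\CR f(u,\varphi)\,\ud u\,\ud\varphi+\e\,\sigma(u,\varphi)\,\ud W(u,\varphi),\qquad (u,\varphi)\in S.
\end{equation}
Here $f$ is real, $W$ is a standard Wiener sheet, and $\sigma$ is a known measurable function with $0<\sigma<\infty$ and $\iint_S\sigma^{-2}\ud u\,\ud\varphi<\infty$. We describe the noise by the \emph{weight} $w$ and the \emph{information form} $G$:
\begin{equation}\label{weight}
w=\frac{\pi}{2\sigma^2\sqrt{1-u^2}},\qquad G[\theta]=\frac1{\pi^2}\int_S|\CR f|^2\,w\,\ud\mu_0 .
\end{equation}
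If $w'\le w$, adding independent noise turns data with weight $w$ into data with weight $w'$. There are three basic examples.
\begin{itemize}
\item[(E1)] $w=1$. Then $G[\theta]=\sum|\theta_\nu|^2/(j+l+1)$, and we get the sequence model of \cite{ISS}.
\item[(E2)] $w=\frac2\pi(1-u^2)^{1/2}$. This describes the unnormalized line integrals of $f$ in standard white noise.
\item[(E3)] $w=\frac\pi2(1-u^2)^{-1/2}$. Then $\sigma=1$, which is the continuous model written in equation (2.2) of \cite{ISS}.
\end{itemize}

\subsection{The class of functions and the aim}

Fix $p>0$ and $L>0$, and put
$$
a_\nu=(j+1)(l+1),\qquad \|\theta\|^2=\sum_\nu|\theta_\nu|^2,\qquad A[\theta]=\sum_\nu a_\nu^{2p}|\theta_\nu|^2 .
$$
For a family $r_\e\to0$, we test the same hypotheses as in \cite[Theorem 4.2]{ISS}:
\begin{equation}\label{hyp}
H_0:\ \theta=0\qquad\text{versus}\qquad H_1:\ A[\theta]\le L^2,\quad\|\theta\|\ge r_\e .
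\end{equation}
We write $\sim$ if a ratio tends to one, and $\asymp$ if it stays between two positive constants. The constants $c,C$ may depend on $p$, $L$ and $w$.

\section{Signal detection: the minimax framework}

Tests may be randomized. Let $\beta_\e(r_\e,\alpha)$ be the infimum of the maximal type II error probability in \eqref{hyp} over tests of level $\alpha\in(0,1)$. Let $\gamma_\e(r_\e)$ be the infimum, over all tests, of the sum of the type I and the maximal type II error probabilities. Tests attaining these values up to $o(1)$, with level $\alpha+o(1)$ in the first case, are \emph{asymptotically minimax}.

A family $r_\e^*$ is a \emph{separation rate} if $\gamma_\e(r_\e)\to1$ when $r_\e/r^*_\e\to0$, and $\gamma_\e(r_\e)\to0$ when $r_\e/r_\e^*\to\infty$. \emph{Sharp asymptotics of Gaussian type} are the relations
\begin{equation}\label{G}
\beta_\e(r_\e,\alpha)=\Phi(H^{(\alpha)}-u_\e)+o(1),\qquad \gamma_\e(r_\e)=2\Phi(-u_\e/2)+o(1),
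\end{equation}
where $\Phi$ is the standard normal distribution function and $\Phi(H^{(\alpha)})=1-\alpha$; see \cite{IS}.

\section{Minimax image detection in inhomogeneous noise}

\subsection{A general result}

For $T>1$, define
\begin{equation}\label{kappa}
D_T[\theta]=\|\theta\|^2-T^{-2p}A[\theta],\qquad
\kappa_i(T)=\sup_{\dim V=i}\ \min_{0\ne\theta\in V}\frac{(D_T[\theta])_+}{G[\theta]},
\end{equation}
where $V$ runs over spaces of polynomials. The nonzero $\kappa_i$ are the positive eigenvalues of $D_T$ relative to $G$. They are the same for real and for complex polynomials. Put
\begin{equation}\label{u}
J(T)=\sum_{i\ge1}\kappa_i^2(T),\qquad
u_\e=\frac{\pi^2}{\e^2}\,\sup_{T>1}\frac{r_\e^2-L^2T^{-2p}}{\sqrt{2J(T)}} .
\end{equation}
If $w$ is bounded and $J(T)<\infty$, we show in Section \ref{pf1} that there are real orthonormal functions $e_i\in L^2(w\mu_0)$ with
\begin{equation}\label{major}
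\sum_i\kappa_i(T)\av{\CR f,e_i}^2\ge\pi^2D_T[\theta]\qquad\text{whenever }A[\theta]<\infty .
\end{equation}
Choose $T$ attaining the supremum in \eqref{u} up to a factor $1+o(1)$, and set
\begin{equation}\label{test}
y_i=\int_Se_i\,\sigma^{-2}\,\ud Y_\e,\qquad t_\e=\frac1{\sqrt{2J(T)}}\sum_i\kappa_i(T)\big((y_i/\e)^2-1\big).
\end{equation}
The next theorem carries the method of quadratic tests and Gaussian priors \cite{Erm1,IS} over to forms that cannot be diagonalized together.

\begin{theorem}\label{T0}
Suppose that $J$ is finite and that, for some $K,C>1$,
\begin{equation}\label{H}
2J(T)\le J(KT)\le CJ(T)\ \text{ for large }T,\qquad \kappa_1^2(T)=o(J(T))\ \text{ as }T\to\infty .
\end{equation}
Let $u_\e$ be given by \eqref{u}.

(a) The relations \eqref{G} hold with $\ge$ in place of equality.

(b) If $w$ is bounded, then \eqref{G} holds. The tests rejecting when $t_\e>H^{(\alpha)}$ and when $t_\e>u_\e/2$ are asymptotically minimax for the two criteria.
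\end{theorem}

\subsection{Sharp asymptotics for the tomographic data}

The constant is computed separately on each fan of chords with a common endpoint $s$. Let $\CH^p$ be the space of functions $c(t)=\sum_{l\ge0}c_le^{-\ii lt}$ with finite squared norm $\sum(l+1)^{2p}|c_l|^2$. For $x>0$ and $s\in\T$, put
$$
d_x[c]=\sum_{l\ge0}\big(1-(x(l+1))^{2p}\big)|c_l|^2,\qquad G_s[c]=\int_\T w(s,t)|c(t)|^2\,\ud t .
$$
Define $\lambda_i(x,s)$ from $d_x$ and $G_s$ by the max--min formula in \eqref{kappa}, with $V$ running over subspaces of $\{c\in\CH^p:G_s[c]<\infty\}$. At most $1/x$ of these numbers are nonzero. Set
\begin{equation}\label{B}
B_p(w)=\frac{3(2p+3)(4p+3)}{8p^2}\int_0^1\!\!\int_\T x^2\sum_i\lambda_i^2(x,s)\,\ud s\,\ud x .
\end{equation}
For $w=1$ we have $\lambda_i=(1-(xi)^{2p})_+$, and hence $B_p(1)=\zeta(3)$.

Sums over $M$, $m$ and $n$ will always run over $1,2,4,\dots$. Divide $\T$ into $M$ equal dyadic arcs, and let $E_Mh(s,t)$ be the mean of $h(s,\cdot)$ over the arc containing $t$. Our condition on the weight is
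\begin{equation}\label{C}
\sum_MM^{-2}\int_{\T^2}\big(E_M(w^{-2/q})\big)^q<\infty\qquad\text{for some }q\ge1 .
\end{equation}
For example, it holds if $\int_\T(\int_\T w^{-b}\ud t)^{2/b}\ud s<\infty$ for some $b\in(2/3,2]$. To see this, take $q=2/b$ and use $\int(E_Mh)^q\ud t\le M^{q-1}(\int h\,\ud t)^q$.

\begin{theorem}\label{T1}
Let $p,L>0$. Suppose that either

(i) $w$ is integrable on $\T^2$ and satisfies \eqref{C}, or

(ii) $w\asymp(1-u^2)^{-1/2}$, that is, $\sigma\asymp1$.

\noindent Then $0<B_p(w)<\infty$, and the following statements hold.

(a) The sharp asymptotics \eqref{G} hold with
\begin{equation}\label{main}
u_\e^2\sim\pi^4L^{-3/p}\,r_\e^{4+3/p}\e^{-4}\,\frac{2p+3}{2B_p(w)}\Big(\frac3{4p+3}\Big)^{1+3/(2p)} .
\end{equation}

(b) The tests of Theorem \ref{T0} for the weight $\min(w,K_\e)$ are asymptotically minimax if $K_\e\to\infty$ slowly enough.

(c) The separation rate is $r_\e^*=\e^{4p/(4p+3)}$.
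\end{theorem}

The case $w=1$ is Theorem 4.2 of \cite{ISS}. Examples (E2) and (E3) fall under (i) and (ii), respectively.

\begin{remark}\label{R1}
For any integrable $w$, the theorem applies to the more informative weight $w+\delta$, and $B_p(w+\delta)\uparrow B_p(w)$ as $\delta\downarrow0$. So, for $r_\e=O(\e^{4p/(4p+3)})$, the lower bounds in (a) hold without \eqref{C}. In particular, (c) is possible only if $B_p(w)<\infty$.
\end{remark}

The precision of the unnormalized line integrals, integrated over $S$, is proportional to $\bar w=\int_{\T^2}w$. We therefore regard $\bar w$ as the total dose. Its best allocation does not depend on $p$.

\begin{proposition}\label{P1}
For every integrable $w$ we have $B_p(w)\ge\zeta(3)\,\bar w^{-2}$, with equality if and only if $w$ is constant almost everywhere.
\end{proposition}

\begin{remark}
In (E2) this gives $B_p(w)>\pi^4\zeta(3)/16$. In (E3) we have $w\ge\pi/2$, so $B_p(w)\le4\zeta(3)/\pi^2$. Thus the constant of \cite{ISS} applies to their sequence model, whereas their continuous model, read with a standard Wiener sheet, has the same rate but a different constant.
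\end{remark}

\subsection{Rate optimality for Muckenhoupt weights}

Write $\av h_I$ for the mean of $h$ over a set $I$. We call $w$ a \emph{Muckenhoupt weight} if there are $b,C>0$ such that
\begin{equation}\label{Muck}
\av{w(s,\cdot)}_I\,\av{w(s,\cdot)^{-b}}_I^{1/b}\le C\qquad\text{for almost all $s$ and all arcs }I .
\end{equation}
This is the $A_\infty$ condition, uniformly over fans. Let $\CQ_{m,n}$ be the partition of $\T^2$ into dyadic rectangles obtained from $m$ equal arcs in $s$ and $n$ equal arcs in $t$. Put
\begin{equation}\label{S}
\CS(T)=\sum_{mn\le T}\ \sum_{Q\in\CQ_{m,n}}\frac{\max(m,n)^2}{\av w_Q^2}.
\end{equation}

\begin{theorem}\label{T2}
Let $p,L>0$ and let $w$ be a Muckenhoupt weight.

(a) $J(T)\asymp\CS(T)$ for large $T$, and the separation rate is determined by
$$
(r_\e^*)^4\asymp\e^4\,\CS\big((r^*_\e)^{-1/p}\big).
$$

(b) The family $\e^{4p/(4p+3)}$ is a separation rate if and only if \eqref{C} holds. Moreover, \eqref{C} is equivalent to
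\begin{equation}\label{C2}
\sum_MM^{-2}\int_{\T^2}(E_Mw)^{-2}<\infty .
\end{equation}

(c) If $w$ is bounded and the largest contribution of a single rectangle to \eqref{S} is $o(\CS(T))$, then \eqref{G} holds with $u_\e$ given by \eqref{u}.
\end{theorem}

\begin{corollary}\label{Cor}
Let $w\asymp(1-u^2)^\tau$ with $\tau\ge-1/2$. Then \eqref{G} holds with $u_\e$ given by \eqref{u}, and
$$
r_\e^*=\begin{cases}
\e^{4p/(4p+3)},&\tau<3/4,\\
\big(\e\log^{1/4}(1/\e)\big)^{4p/(4p+3)},&\tau=3/4,\\
\e^{8p/(8p+4\tau+3)},&\tau>3/4 .
\end{cases}
$$
\end{corollary}

For $\tau<3/4$ the value of $u_\e$ is given by \eqref{main}. For $\tau\ge3/4$ we evaluate \eqref{u} only up to constant factors.

In view of Remark \ref{R1}, one might hope to replace \eqref{C} in Theorem \ref{T1} by $B_p(w)<\infty$ for all integrable weights. This is impossible.

\begin{proposition}\label{P2}
Let $p\ge1$. There is an integrable weight, depending only on $u$, for which $B_p(w)<\infty$ but $\e^{4p/(4p+3)}$ is not a separation rate.
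\end{proposition}

\section{Appendix: Proofs}

We write $\|\cdot\|_{(r)}$ for the Schatten norms. Thus $\|\cdot\|_{(2)}$ is the Hilbert--Schmidt norm and $\|\cdot\|_{(\infty)}$ is the operator norm. For functions, $\|\cdot\|$ is the unweighted $L^2$ norm. A strict inequality between forms on a space refers to its nonzero elements.

\subsection{Proof of Theorem \ref{T0}}\label{pf1}

Let $V$ be a finite-dimensional space of real polynomials. Let $D=D_+-D_-$ be the matrix of $D_T$ in a $G$-orthonormal basis of $V$, split into its positive and negative parts. By \eqref{kappa}, $\|D_+\|_{(\infty)}\le\kappa_1(T)$, and $\|D_+\|_{(2)}^2\uparrow J(T)$ as $V$ exhausts the polynomials.

\medskip\noindent\emph{Upper bounds.}
If $w$ is bounded, so is $\CR:L^2(H)\to L^2(w\mu_0)$. Transfer $D_+$ to $L^2(w\mu_0)$ by the isometry $\pi^{-1}\CR$ of $(V,G)$, and take a weak limit $\Omega\ge0$ as $V$ grows. Then $\|\Omega\|_{(2)}^2\le J(T)$. Also $\av{\Omega\CR f,\CR f}\ge\pi^2D_T[\theta]$ for polynomials, and by continuity whenever $A[\theta]<\infty$. The $i$th eigenvalue of $\Omega$ is therefore at least $\kappa_i$, and hence equal to it. This proves \eqref{major}.

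Under $H_1$, write $t_\e=t^0+h+Z$, where $t^0$ has the null distribution of $t_\e$, $h=\Ex t_\e$, and $Z$ is a centered Gaussian variable uncorrelated with $t^0$. By \eqref{major} and \eqref{test},
$$
h\ge(1+o(1))u_\e,\qquad \Var t^0=1,\qquad \Var Z\le4h\kappa_1/\sqrt{2J}.
$$
Since $T>(L/r_\e)^{1/p}\to\infty$, \eqref{H} gives $\kappa_1^2/J\to0$. Hence $t^0$ is asymptotically standard normal by Lyapunov's theorem, and $Z=o_P(\sqrt h)$ uniformly over $H_1$. The upper bounds follow.

Even without \eqref{H} we have $\Var t_\e\le1+3h$. Chebyshev's inequality then gives
\begin{equation}\label{cons}
\gamma_\e(r_\e)\to0\qquad\text{if $w$ is bounded and }u_\e\to\infty .
\end{equation}

\noindent\emph{Lower bounds.}
Passing to subsequences, we may assume $u_\e=O(1)$. Write $r=r_\e$ and
$$
z=z(r^2,L^2)=\sup_{T>1}\,(r^2-L^2T^{-2p})/\sqrt{J(T)} .
$$
The function $J$ is nondecreasing. By \eqref{H}, $z\asymp r^2/\sqrt{J(r^{-1/p})}$, and any $T$ that attains the supremum up to a factor $1+o(1)$ satisfies
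\begin{equation}\label{order}
T\asymp r^{-1/p},\qquad r^2-L^2T^{-2p}\sim z\sqrt{J(T)}\asymp r^2 .
\end{equation}
Fix such a $T$.

Consider centered Gaussian priors on the spaces $V$ whose covariance matrix $\Sigma$, in a $G$-orthonormal basis, satisfies $\|\Sigma\|_{(2)}\le z$. The pairs $(x,y)$ with $x\le\Ex\|\theta\|^2$ and $y\ge\Ex A[\theta]$ for some such prior form a convex set. Its closure contains $(r^2,L^2)$. Otherwise, separation would give $b\ge0$ with
$$
r^2-bL^2>\sup\Ex\big(\|\theta\|^2-bA[\theta]\big)\ge0 .
$$
After increasing $b$ slightly we may write $b=T_1^{-2p}$. The supremum then equals $z\sqrt{J(T_1)}$, contrary to the definition of $z$. So we can choose a prior with
$$
\Ex\|\theta\|^2\ge(1-o(1))r^2,\qquad \Ex A[\theta]\le L^2+o(1),\qquad\|\Sigma\|_{(2)}\le z .
$$

We show that both forms concentrate under this prior. By \eqref{order},
$$
(1-o(1))z\sqrt J\le\Ex D_T[\theta]=\tr(D_+\Sigma)-\tr(D_-\Sigma)\le z\sqrt J-\tr(D_-\Sigma).
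$$
Hence $\tr(D_-\Sigma)=o(r^2)$ and $\|\Sigma/z-D_+/\sqrt J\|_{(2)}\to0$. In particular,
\begin{equation}\label{flat}
\|\Sigma\|_{(2)}\sim z,\qquad\|\Sigma\|_{(\infty)}=o(z).
\end{equation}
The form with matrix $D_+$ has variance at most $2J\|\Sigma\|_{(\infty)}^2=o(r^4)$, and the one with matrix $D_-$ has mean $o(r^2)$. So $D_T[\theta]=\Ex D_T[\theta]+o_P(r^2)$. We also have $\Ex\|\theta\|^2=\Ex D_T[\theta]+T^{-2p}\Ex A[\theta]=O(r^2)$.

Let $\xi v$, with $\xi$ standard normal, be the first principal component of $\theta$ in $L^2(H)$. Then $A[v]\le\Ex A[\theta]$ and $G[v]\le\|\Sigma\|_{(\infty)}$. For each fixed $R>1$,
$$
\|v\|^2=D_{RT}[v]+(RT)^{-2p}A[v]\le\sqrt{J(RT)}\,o(z)+CR^{-2p}r^2=(o(1)+CR^{-2p})r^2 .
$$
Thus $\|v\|^2=o(r^2)$, and $\Var\|\theta\|^2\le2\|v\|^2\,\Ex\|\theta\|^2=o(r^4)$. It follows that $A[\theta]=T^{2p}(\|\theta\|^2-D_T[\theta])=\Ex A[\theta]+o_P(1)$.

Now carry out this construction for $((1+\delta)r^2,(1-\delta)L^2)$, where $0<\delta<1/2$. The resulting prior gives $H_1$ probability tending to one. The corresponding value $z_\delta$ is convex in $\delta$, and $z_{1/2}\asymp z$, so $z_\delta\le(1+C\delta)z$. Let $s_i$ be the eigenvalues of $\pi^2\e^{-2}\Sigma$. By \eqref{flat}, $\max s_i\to0$ and $\frac12\sum s_i^2\le(1+C\delta)^2u_\e^2$. Under $H_0$, the logarithm of the likelihood ratio of the mixture is
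$$
\frac12\sum_i\Big(\frac{s_i\xi_i^2}{1+s_i}-\log(1+s_i)\Big)=\frac12\sum_is_i(\xi_i^2-1)-\frac14\sum_is_i^2+o_P(1),
$$
with independent standard normal $\xi_i$. The central limit theorem and the Neyman--Pearson lemma give the lower bounds with $(1+C\delta)u_\e$ in place of $u_\e$. Let $\delta\to0$. \qed

\subsection{A bound for the number of eigenvalues}

From now on polynomials are complex. Put $\eta_\nu=\theta_\nu/\sqrt{j+l+1}$ and
$$
F(s,t)=\sum_\nu\eta_\nu e^{\ii(js-lt)},\qquad F^\sharp(s,t)=e^{\ii(t-s)}F(t,s),\qquad g=F-F^\sharp .
$$
By \eqref{svd}, $2\ii\sin\omega\;\CR f=\sqrt\pi\,e^{\ii\omega}g$. Therefore
\begin{equation}\label{torus}
G[\theta]=\frac12\int_{\T^2}w|g|^2 .
\end{equation}
Since $w$ is symmetric, $F\mapsto F^\sharp$ is a unitary involution of $L^2(\T^2,w)$. The frequencies of $F$ in $s$ are nonnegative, and those of $F^\sharp$ are negative.

In the next lemma we cut the weight at a level depending on the frequency, as in Cwikel's eigenvalue estimate \cite{Cw}. We make the cut with an outer function, so that low frequencies do not enter the error term.

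\begin{lemma}\label{L1}
Let $m_0\le T$ be powers of two, and let $\kappa>0$, $0<\delta<1$, $q\ge1$. Put $n(m)=\min(m,T/m)$. In the space of polynomials there is a subspace of codimension at most
\begin{equation}\label{codim}
C_q\,\delta^{-q}\sum_{m\le m_0}\ \sum_{Q\in\CQ_{m,n(m)}}\Big\langle\log_+^2\frac m{\kappa w}\Big\rangle_Q^q
\end{equation}
on which
$$
\sum_{a_\nu\le T,\ \max(j,l)<m_0}|\theta_\nu|^2\le128\big(\kappa G[\theta]+\delta\|\theta\|^2\big).
$$
\end{lemma}

\begin{proof}
Assume that \eqref{codim} is finite. Fix $m\le m_0$ and write $n=n(m)$. Let $\Pi=\Pi_m$ be the orthogonal projection of $L^2(\T^2)$ onto the span of the $e^{\ii(js-lt)}$ with $m\le j+1<2m$ and $0\le l<2n$. We first show that, for $h\ge0$,
\begin{equation}\label{trace}
\tr(\Pi h\Pi)^q\le C_q\sum_{Q\in\CQ_{m,n}}\av h_Q^q .
\end{equation}
Let $K(s,t)=mn(1+m|s|)^{-2}(1+n|t|)^{-2}$ on $[-\pi,\pi]^2$. Every $\psi$ in the range of $\Pi$ is reproduced by a modulated product of de la Vall\'ee Poussin kernels, whose modulus is at most $CK$. Hence $|\psi|^2\le CK*|\psi|^2$, and so $\Pi h\Pi\le C\,\Pi(K*h)\Pi$. Jensen's inequality, applied to each eigenfunction of the last operator, gives
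$$
\tr(\Pi(K*h)\Pi)^q\le\tr\big(\Pi(K*h)^q\Pi\big)=2mn\int(K*h)^q .
$$
Replacing $h$ by its means over the rectangles of $\CQ_{m,n}$ changes $K*h$ by at most a constant factor. Young's inequality now yields \eqref{trace}.

Let $v=\log_+(m/(\kappa w))$ and $U=v+\ii\tilde v$, where $\tilde v$ is the conjugate function in $s$. Put $\chi_m=e^{-U}$. This function has only nonnegative frequencies in $s$, and
$$
|\chi_m|=\min(1,\kappa w/m),\qquad|1-\chi_m|\le|U| .
$$
If $P_j$ is the projection onto frequency $j$ in $s$, then
$$
U\Pi=\sum_jP_j(v\Pi)P_j+2\sum_{j'>j}P_{j'}(v\Pi)P_j .
$$
Macaev's theorem \cite[Chapter III]{GK} states that triangular truncation along a chain of orthogonal projections is bounded in $\|\cdot\|_{(r)}$, $1<r<\infty$, by a constant depending only on $r$. Consequently,
$$
\|(1-\chi_m)\Pi\|_{(2q)}^{2q}\le\|U\Pi\|_{(2q)}^{2q}\le C_q\|v\Pi\|_{(2q)}^{2q}\le C_q\sum_{Q\in\CQ_{m,n}}\av{v^2}_Q^q .
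$$
At most $\delta^{-q}$ times this many singular values of $\Pi(1-\bar\chi_m)$ exceed $\sqrt\delta$.

Let $g_m$ be the part of $g$ with frequencies $j\ge m-1$ in $s$. Multiplication by $\bar\chi_m$ does not raise these frequencies, so
$$
\Pi_mg=\Pi_m(\bar\chi_mg)+\Pi_m\big((1-\bar\chi_m)g_m\big).
$$
On a subspace of codimension at most \eqref{codim} we therefore have
$$
\|\Pi_mg\|^2\le2\|\chi_mg\|^2+2\delta\|g_m\|^2\qquad\text{for all }m\le m_0 .
$$
Summing geometric series gives
$$
\sum_mm|\chi_m|^2\le4\kappa w,\qquad \sum_mm\|g_m\|^2\le2\sum_\nu(j+1)|\eta_\nu|^2\le2\|\theta\|^2 .
$$
If $l\le j$, $a_\nu\le T$ and $m\le j+1<2m$, then $l<2n(m)$ and $j+l+1\le4m$. So the terms with $l\le j$ contribute at most
$$
\sum_{m\le m_0}4m\|\Pi_mg\|^2\le64\kappa G[\theta]+16\delta\|\theta\|^2 .
$$
For the remaining terms, apply this to $\theta^*$.
\end{proof}

Let $N(T,\kappa)=\#\{i:\kappa_i(T)>\kappa\}$. This is the largest dimension of a space $V$ of polynomials on which $D_T>\kappa G$. Let $T'$ be the least power of two with $(T'/T)^{2p}\ge2$. On $V$ we have $\sum_{a_\nu\le T'}|\theta_\nu|^2\ge\|\theta\|^2/2$. Apply Lemma \ref{L1} with $T'$, $m_0=T'$, $\kappa/512$ and $\delta=1/512$. An element of $V$ in the resulting subspace satisfies $\|\theta\|^2\le\kappa G[\theta]$, and so is zero. Hence
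\begin{equation}\label{count}
N(T,\kappa)\le C_q\sum_{m\le T'}\ \sum_{Q\in\CQ_{m,\min(m,T'/m)}}\Big\langle\log_+^2\frac{512\,m}{\kappa w}\Big\rangle_Q^q .
\end{equation}
We shall integrate this bound by means of Minkowski's inequality, which gives, for any mean $\av\cdot$ and any $h\ge0$,
\begin{equation}\label{mink}
\int_0^\infty\kappa\,\av{\log_+^2(h/\kappa)}^q\,\ud\kappa\le C_q\av{h^{2/q}}^q .
\end{equation}

\subsection{Proof of Theorem \ref{T1}}

In case (ii), $w$ is bounded below. So \eqref{C} holds in both cases. Put
$$
\psi_M(k)=\int_{\T^2}\Big(E_M\log_+^2\frac1{kMw}\Big)^q,\qquad\Psi(k)=\sum_M\psi_M(k).
$$
By \eqref{mink} and \eqref{C}, $\int_0^\infty k\Psi(k)\,\ud k<\infty$. As $\Psi$ is nonincreasing, it is finite everywhere. Since $n(m)\le T/m$, Jensen's inequality bounds the inner sum in \eqref{codim} by $T\psi_{T/m}(\kappa/T)$. Thus \eqref{codim} is at most
\begin{equation}\label{tail}
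C_q\,\delta^{-q}\,T\sum_{M\ge T/m_0}\psi_M(\kappa/T),
\end{equation}
and \eqref{count} gives
\begin{equation}\label{dom}
N(T,kT)\le CT\,\Psi(k/C).
\end{equation}
We shall compare $N(T,kT)/T$ with
$$
\mathcal N(k)=2\int_0^1\!\!\int_\T\#\{i:x\lambda_i(x,s)>k\}\,\ud s\,\ud x .
$$
Put $\Delta(s,t)=1$ if $w$ is integrable, and $\Delta(s,t)=1-e^{\ii(s-t)}$ in case (ii). Then $w|\Delta|^2$ is symmetric and integrable.

\begin{lemma}\label{L2}
For almost every $s$, the functions $\Delta(s,t)\sum_{l<R}\xi_le^{-\ii lt}$, $R\ge1$, are dense in $\{c\in\CH^p:G_s[c]<\infty\}$ for the norm $(\|c\|_{\CH^p}^2+G_s[c])^{1/2}$.
\end{lemma}

\begin{proof}
Regard $c$ as an element of the Hardy space $H^2$ in the variable $z=e^{\ii(s-t)}$.

If $p>1/2$, the Taylor polynomials $c^{(R)}$ converge to $c$ in $\CH^p$, and hence in a H\"older norm. This suffices in case (i). In case (ii) we must have $c(1)=0$, and we use $c^{(R)}-c^{(R)}(1)$. Assume from now on that $p\le1/2$.

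In case (i) we use the cut-off argument for Dirichlet-type spaces; see \cite{Al}. Let $P$ denote the Poisson integral and let $v=\log_+(|c|/K)$ on the circle. Let $U$ be analytic with $\operatorname{Re}U=Pv$ and $U(0)$ real, and put $c^K=ce^{-U}$. Then $|c^K|\le\min(|c|,K)$, and $U\to0$ in $H^2$ as $K\to\infty$. By dominated convergence, $c^K\to c$ in $L^2((1+w(s,t))\ud t)$. Inside the disk, Jensen's inequality gives
$$
|c|^2-|c^K|^2=|c^K|^2(e^{2Pv}-1)\le K^2P(e^{2v}-1)=P(|c|^2-|c^K|^2).
$$
Averaging over $|z|=e^{-y}$, we get $\sum(1-e^{-2ly})|c^K_l|^2\le\sum(1-e^{-2ly})|c_l|^2$. If $p<1/2$, integrate against $y^{-1-2p}\ud y$. If $p=1/2$, divide by $y$ and let $y\to0$. In both cases $\sum l^{2p}|c^K_l|^2\le\sum l^{2p}|c_l|^2$. Together with convergence in $H^2$, this gives $c^K\to c$ in $\CH^p$. Finally, the Fej\'er means of $c^K$ converge in $\CH^p$ and boundedly almost everywhere.

In case (ii), $w(s,\cdot)\asymp|1-z|^{-1}$. So $b=c/(1-z)^{1/2}$ belongs to $H^2$, by Smirnov's theorem. Put $h=c/(1-z)$ and $c^\rho(z)=(1-z)h(\rho z)$ for $\rho<1$. It suffices to show that $c^\rho\to c$ as $\rho\to1$, since $h(\rho z)$ is analytic across the circle. First,
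$$
\frac{c^\rho(z)}{(1-z)^{1/2}}=b(\rho z)\Big(\frac{1-z}{1-\rho z}\Big)^{1/2}\longrightarrow b(z)\quad\text{in }H^2,
$$
so $G_s[c^\rho-c]\to0$. Second, $c(\rho z)\to c(z)$ in $\CH^p$, and $c^\rho(z)-c(\rho z)=-(1-\rho)zh(\rho z)$. The squared $\CH^{1/2}$ norm of this difference is
$$
(1-\rho)^2\sum_l(l+2)\rho^{2l}|h_l|^2\le C(1-\rho)\sum_l\rho^l|h_l|^2=C\int_\T|b(\sqrt\rho\,z)|^2\frac{1-\rho}{|1-\sqrt\rho\,z|}.
$$
It tends to zero, because the last fraction is bounded and tends to zero almost everywhere.
\end{proof}

In particular, the $\lambda_i(x,s)$ are limits of eigenvalues of finite matrices, and so are measurable.

The next lemma is a block version of the theorem of Kac, Murdock and Szeg\H o \cite{KMS}. Fix $x_0\in(0,1)$, an integer $R\ge1$, and numbers $\rho\ge1$, $k>0$. Let
$$
\Lambda=\{\nu:\ x_0T<\max(j,l)+1\le RT,\ \ \min(j,l)<R\}.
$$
For large $T$ this is the disjoint union of a strip $\Lambda_1$, on which $j>l$, and its mirror image $\Lambda_2$. Let $\CA_T$ and $\CA_{x,s}$ be the Hermitian matrices, in the coordinates $\xi$, of the forms
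\begin{align*}
&T^{-1}\big(\rho\|\theta\|^2-T^{-2p}A[\theta]\big)-kG[\theta],&&\text{where }F=\Delta\sum_{\nu\in\Lambda}\xi_\nu e^{\ii(js-lt)},\\
&x\sum_l\big(\rho-(x(l+1))^{2p}\big)|c_l|^2-kG_s[c],&&\text{where }c=\Delta(s,\cdot)\sum_{l<R}\xi_le^{-\ii lt}.
\end{align*}
Write $n_>$ and $n_\ge$ for the numbers of positive and of nonnegative eigenvalues.

\begin{lemma}\label{L3}
As $T\to\infty$, all limit points of $n_>(\CA_T)/T$ lie between
$$
2\int_{x_0}^R\!\int_\T n_>(\CA_{x,s})\,\ud s\,\ud x\qquad\text{and}\qquad2\int_{x_0}^R\!\int_\T n_\ge(\CA_{x,s})\,\ud s\,\ud x .
$$
\end{lemma}

\begin{proof}
It suffices to show that, for Lipschitz functions $h$,
\begin{equation}\label{szego}
T^{-1}\tr h(\CA_T)\longrightarrow2\int_{x_0}^R\!\int_\T\tr h(\CA_{x,s})\,\ud s\,\ud x .
\end{equation}
Put $F_0=F/\Delta$ and $\tilde w=w|\Delta|^2$. Then $G=\frac12\int\tilde w|g/\Delta|^2$. Here $g/\Delta$ equals $F_0-F_0^\sharp$ if $\Delta=1$, and $F_0+e^{\ii(t-s)}F_0^\sharp$ otherwise. So each $\xi_\nu$ multiplies a sum of two exponentials. Changing $\tilde w$ by $\delta$ in $L^1$ therefore changes $\CA_T$ by $O(\delta T)$ in trace norm. By Lidskii's inequality, it changes both sides of \eqref{szego} by $O(\delta)$. We may thus assume that $\tilde w$ is a real symmetric trigonometric polynomial.

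Split $F_0=F_{01}+F_{02}$ according to the two strips. The spectra of $F_{01}$, $F_{02}$, $F_{01}^\sharp$ and $F_{02}^\sharp$ lie along four different half-axes, at mutual distances of order $T$. For large $T$ we get $G=\int\tilde w|F_{01}|^2+\int\tilde w|F_{02}|^2$. Hence $\CA_T$ is the direct sum of two matrices, which have the same spectrum by the symmetry $\theta\mapsto\theta^*$.

The first matrix consists of $R\times R$ blocks indexed by $(j,j')$ and has bounded bandwidth. Up to a uniform $o(1)$, its $(j,j')$ block is the $(j-j')$th Fourier coefficient of $s\mapsto\CA_{j/T,s}$. Expanding the trace of a power gives a Riemann sum, which proves \eqref{szego} for polynomial $h$. The matrices are uniformly bounded, so the Weierstrass theorem completes the proof.
\end{proof}

Take $\rho=1$ in Lemma \ref{L3}, and let $R\to\infty$ and $x_0\to0$. By Lemma \ref{L2} and monotone convergence,
\begin{equation}\label{liminf}
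\liminf_{T\to\infty}N(T,kT)/T\ge\mathcal N(k).
\end{equation}
In view of \eqref{dom}, $\mathcal N$ is finite.

\begin{lemma}\label{L4}
If $w$ is bounded and satisfies \eqref{C}, then $\limsup N(T,kT)/T\le\mathcal N(k)$ at every continuity point $k$ of $\mathcal N$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1/4)$. Let $V$ be a space of polynomials of dimension $N(T,kT)$ on which
\begin{equation}\label{onV}
T^{-2p}A[\theta]+kTG[\theta]<\|\theta\|^2 .
\end{equation}

\emph{Step 1: the mass lies in the strips.} Let $T'$ be the least power of two with $(T/T')^{2p}\le\delta/3$. By \eqref{onV}, the indices with $a_\nu>T'$ carry mass at most $\delta\|\theta\|^2/3$. Apply Lemma \ref{L1} with $T'$, $m_0=T'/M_0$, $\kappa=\delta kT/384$, and $\delta/384$ in place of $\delta$. By \eqref{tail}, the codimension is at most $\delta T$ if $M_0$ is a large enough power of two, independent of $T$. Put $x_0=1/M_0$ and intersect $V$ with this subspace. Then
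$$
\sum_{\max(j,l)+1\le x_0T}|\theta_\nu|^2\le\delta\|\theta\|^2 .
$$
All other indices outside $\Lambda$ have $a_\nu\ge x_0RT$, so
\begin{equation}\label{far}
\sum_{\nu\notin\Lambda,\ \max(j,l)+1>x_0T}|\theta_\nu|^2\le(x_0R)^{-2p}\|\theta\|^2 .
\end{equation}
Write $\theta=\theta^\Lambda+\theta'$, where $\theta^\Lambda=\theta^1+\theta^2$ is the restriction to $\Lambda_1\cup\Lambda_2$. For large $R$ we have $\|\theta'\|^2\le2\delta\|\theta\|^2$.

\emph{Step 2: the strips decouple from the other indices.} Let $F_1$ correspond to $\theta^1$ and $g'$ to $\theta'$. By \eqref{C}, $\log w$ is integrable. So there is a bounded function $\chi$, outer in $s$, with $|\chi|^2=w$. Let $\Pi$ now be the projection onto the frequencies $j>x_0T-1$ in $s$. Since $(g')^\sharp=-g'$ and $\Pi\bar\chi=\Pi\bar\chi\Pi$, the sesquilinear form of $G$ satisfies
\begin{equation}\label{cross}
G(\theta^1,\theta')=\int wF_1\overline{g'}=\av{\Pi\bar\chi F_1,\bar\chi\Pi g'}+\av{(I-\Pi)\bar\chi F_1,\bar\chi g'} .
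\end{equation}
We have $\|F_1\|^2\le\|\theta\|^2/(x_0T)$, and \eqref{far} gives $\|\Pi g'\|^2\le(x_0R)^{-2p}\|\theta\|^2/(x_0T)$. So the first term is at most $CR^{-p}\|\theta\|^2/T$ in modulus, with $C$ independent of $R$ and $T$.

For the second term, \eqref{onV} and the boundedness of $w$ give
$$
\|\bar\chi g'\|^2=2G[\theta']\le4G[\theta]+4G[\theta^\Lambda]\le C\|\theta\|^2/T .
$$
Let $b_d$ be the squared norm of the part of $\chi$ with frequencies greater than $d$ in $s$. Then $b_d\to0$. The operator $F_1\mapsto(I-\Pi)\bar\chi F_1$ has squared Hilbert--Schmidt norm at most $R\sum_{0\le d\le RT}b_d=o(T)$. Its norm is therefore $o(1)$ on a subspace of codimension $o(T)$. There the second term in \eqref{cross} is $o(\|\theta\|^2/T)$.

The same estimates, applied to $\theta^*$, bound $G(\theta^2,\theta')$. Fix $R$ large enough. For large $T$, on a subspace of $V$ of codimension at most $\delta T+o(T)$, we obtain
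$$
kTG[\theta^\Lambda]\le kTG[\theta]+2kT|G(\theta^\Lambda,\theta')|\le kTG[\theta]+\delta\|\theta\|^2 .
$$

\emph{Step 3: conclusion.} On this subspace the map $\theta\mapsto\theta^\Lambda$ is injective, and
$$
T^{-2p}A[\theta^\Lambda]+kTG[\theta^\Lambda]<\rho\|\theta^\Lambda\|^2,\qquad\rho=\frac{1+\delta}{1-2\delta}.
$$
Thus $N(T,kT)\le n_>(\CA_T)+\delta T+o(T)$. The nonnegative eigenvalues of $\CA_{x,s}$ become positive when $\rho$ is replaced by $\rho_1=\rho+\delta$. Lemma \ref{L3} and the substitution $x=\rho_1^{1/(2p)}x'$ give
$$
\limsup N(T,kT)/T\le\delta+\rho_1^{1/(2p)}\,\mathcal N\big(k\rho_1^{-1-1/(2p)}\big).
$$
Let $\delta\to0$.
\end{proof}

We can now prove that
\begin{equation}\label{weyl}
\frac{J(T)}{T^3}=\int_0^\infty2k\,\frac{N(T,kT)}T\,\ud k\longrightarrow\int_0^\infty2k\,\mathcal N(k)\,\ud k=\frac{16p^2B_p(w)}{3(2p+3)(4p+3)} .
\end{equation}
For bounded $w$ this follows from \eqref{liminf}, Lemma \ref{L4} and the domination \eqref{dom}, which also shows that the limit is finite. In general, \eqref{liminf} and Fatou's lemma give the lower bound. For the upper bound, note that $w_K=\min(w,K)$ satisfies \eqref{C}, and that $J$ increases when $w$ is replaced by $w_K$. It remains to check that $B_p(w_K)\downarrow B_p(w)$.

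Fix $(x,s)$, and suppose that $\lambda_i(x,s)>k>0$ for every $w_K$. Choose spaces of dimension $i$ on which $d_x[c]>k\int w_K|c|^2\ud t$. Their $L^2$-orthonormal bases are bounded in $\CH^p$, and so converge in $L^2$ along a subsequence. On the limit space, lower semicontinuity of the $\CH^p$ norm gives $d_x[c]\ge k\int w_K|c|^2\ud t$ for each fixed $K$. Hence $d_x\ge kG_s$ there, and $\lambda_i(x,s)\ge k$ for $w$. So the eigenvalues converge, and dominated convergence gives $B_p(w_K)\downarrow B_p(w)$. This proves \eqref{weyl}. Also $B_p(w)>0$, since $d_x[\Delta(s,\cdot)]>0$ for $x<1/2$.

For every $k_0>0$, \eqref{dom} gives
$$
\kappa_1^2(T)/T^2\le k_0^2+CT\int_{k_0}^\infty k\Psi(k/C)\,\ud k .
$$
Hence $\kappa_1^2(T)=o(T^3)$, and \eqref{H} holds. By \eqref{weyl}, the supremum in \eqref{u} is asymptotically attained at $L^2T^{-2p}=3r_\e^2/(4p+3)$. Substitution gives \eqref{main}.

Theorem \ref{T0}(a) now gives the lower bounds. Theorem \ref{T0}(b), applied to $w_K$, gives the upper bounds with $B_p(w_K)$ in place of $B_p(w)$. Letting $K\to\infty$ slowly proves (a) and (b), and (c) follows from (a). \qed

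\subsection{Proofs of Theorem \ref{T2} and Corollary \ref{Cor}}

By H\"older's inequality, \eqref{Muck} implies $\av h_I^{1+1/b}\av w_I\le C\av{h^{1+1/b}w}_I$ for $h\ge0$ on almost every fan. By symmetry this holds in either variable. Applying it in one variable and then in the other gives the same inequality on rectangles. Take for $h$ the indicator of $\{w\le K\}$, a truncation of $w^{-b}$, or the indicator of a smaller rectangle. We find that $w$ is integrable and that, for rectangles $Q'\subset Q$,
\begin{equation}\label{rect}
\av{w^{-b}}_Q^{1/b}\le\frac C{\av w_Q},\qquad\int_Qw\le C\Big(\frac{|Q|}{|Q'|}\Big)^{1+1/b}\int_{Q'}w .
\end{equation}
Fix $q\ge\max(1,4/b)$.

\medskip\noindent\emph{Properties of $\CS$.}
Let $s_{m,n}=s_{n,m}$ be the inner sum in \eqref{S}, and let $E_{m,n}$ denote averaging over the rectangles of $\CQ_{m,n}$. For $m\ge n$,
$$
s_{m,n}=m^3n\int(E_{m,n}w)^{-2}.
$$
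By Jensen's inequality the integral is nondecreasing in $m$ and in $n$. By \eqref{rect} it grows by at most a constant factor when either is doubled. Doubling the larger index therefore multiplies $s_{m,n}$ by at least $8$, and
\begin{equation}\label{Sdoub}
8\CS(T)\le\CS(2T)\le C\CS(T),\qquad\CS(T)\ge cT^3 .
\end{equation}
Summing first over $n$, or first over $m$, we get for $T$ a power of two
\begin{equation}\label{Sform}
\CS(T)\asymp\sum_{m\le T}s_{m,\min(m,T/m)}\asymp T^3\sum_{n\le\sqrt T}n^{-2}\int(E_{T/n,n}w)^{-2}.
\end{equation}

\noindent\emph{Upper bounds.}
Let $w_1=\min(w,1)$. By \eqref{rect}, $\av{w_1^{-2/q}}_Q^q\le C(\av w_Q^{-2}+1)$. Integrate \eqref{count} for $w_1$ against $2\kappa\,\ud\kappa$ and use \eqref{mink}. This shows that the function $J$ for $w_1$, and hence also for $w$, is at most $C(\CS(T)+T^3)\le C\CS(T)$. Take $T=2(L/r_\e)^{1/p}$ in \eqref{u} and apply \eqref{cons} to $w_1$. We get $\gamma_\e(r_\e)\to0$ whenever $r_\e^4/(\e^4\CS(r_\e^{-1/p}))\to\infty$.

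\medskip\noindent\emph{Lower bounds.}
Let $\kappa_i^0$ be the eigenvalues of $\|\cdot\|^2$ relative to $G$ on the polynomials supported in $\{a_\nu\le T\}$, and put $J^0(T)=\sum(\kappa_i^0)^2$. Then $J(2T)\ge(1-4^{-p})^2J^0(T)$.

We bound $J^0$ from below with wave packets of Meyer type. Choose a smooth real function $h$ supported in $[2,4]$ with $\sum_{i\in\Z}h^2(x+i)=1$, and put
\begin{equation}\label{packet}
h_m(s)=m^{-1/2}\sum_jh(j/m)e^{\ii js}.
\end{equation}
The $m$ translates of $h_m$ by multiples of $2\pi/m$ are orthonormal. Different dyadic $m$ give disjoint spectra. By Poisson summation, $|h_m(s)|\le C_Rm^{1/2}(1+m|s|)^{-R}$ for $|s|\le\pi$ and every $R$.

Let $T$ be a power of two. For $m\le T$, $n=\min(m,T/m)$ and $Q\in\CQ_{m,n}$ with center $(s_Q,t_Q)$, define $\theta_Q$ by
$$
F_Q(s,t)=m^{-1/2}h_m(s-s_Q)\overline{h_n(t-t_Q)} .
$$
These polynomials are supported in $\{a_\nu\le16T\}$, and $\|\sum\xi_Q\theta_Q\|^2\ge\sum|\xi_Q|^2$. The decay of the packets and \eqref{rect} give $G[\theta_Q]\le2\int w|F_Q|^2\le C\av w_Q/m$. For any positive definite matrix $X$, Jensen's inequality gives
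\begin{equation}\label{diag}
\tr X^{-2}\ge\sum_iX_{ii}^{-2},
\end{equation}
with equality only if $X$ is diagonal. Apply this to the Gram matrix of the $\theta_Q$ with respect to $G$. By \eqref{Sform}, $J^0(16T)\ge c\CS(T)$. Hence $J\asymp J^0\asymp\CS$.

Now let $T=(L/r_\e)^{1/p}$, and let $v_i$ be real $G$-orthonormal eigenvectors for the $\kappa_i^0$. The prior
$$
\theta=r_\e\,J^0(T)^{-1/2}\sum_i\pm(\kappa_i^0)^{1/2}v_i,
$$
with independent uniform signs, is supported in $H_1$. Under $H_0$ the second moment of its likelihood ratio is
$$
\prod_i\cosh\frac{\pi^2r_\e^2\kappa_i^0}{\e^2J^0(T)}\le\exp\frac{\pi^4r_\e^4}{2\e^4J^0(T)} .
$$
Thus $\gamma_\e(r_\e)\to1$ whenever $r_\e^4/(\e^4\CS(r_\e^{-1/p}))\to0$. Since $\CS$ is nondecreasing, part (a) follows.

\medskip\noindent\emph{Parts (b) and (c).}
Condition \eqref{C} implies \eqref{C2} by Jensen's inequality, and the converse follows from \eqref{Muck}. As $T\to\infty$, $\int(E_{T/n,n}w)^{-2}$ increases to $\int(E_nw)^{-2}$, by Jensen's inequality, martingale convergence and Fatou's lemma. By \eqref{Sform}, $\CS(T)/T^3$ is therefore bounded if \eqref{C2} holds and tends to infinity otherwise. Together with (a), this proves (b).

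For (c), take $\kappa=\kappa_1(T)/2$ in \eqref{count} and use $\log_+^2y\le C_qy^{4/q}$. By \eqref{rect} and the hypothesis,
$$
\kappa_1^4(T)\le C\sum_{mn\le T'}\ \sum_{Q\in\CQ_{m,n}}\frac{\max(m,n)^4}{\av w_Q^4}=o(\CS^2(T)).
$$
With (a) and \eqref{Sdoub}, this verifies \eqref{H}, and Theorem \ref{T0} applies. \qed

\begin{proof}[Proof of Corollary \ref{Cor}]
We have $w\asymp|e^{\ii s}-e^{\ii t}|^{2\tau}$. If $\tau<3/4$, then $\int w^{-b}\ud t$ is bounded for some $b>2/3$, and Theorem \ref{T1} applies.

Let $\tau\ge3/4$. Then $w$ is bounded and satisfies \eqref{Muck} for $b<1/(2\tau)$. If $m\ge n$ and $Q\in\CQ_{m,n}$ is at distance $y$ from the diagonal, then $\av w_Q\asymp(y+1/n)^{2\tau}$. Hence $s_{m,n}\asymp m^3n^{4\tau}$, and
$$
\CS(T)\asymp T^3\sum_{n\le\sqrt T}n^{4\tau-3}\asymp\begin{cases}T^3\log T,&\tau=3/4,\\ T^{2\tau+3/2},&\tau>3/4.\end{cases}
$$
A single rectangle contributes at most $Cm^2n^{4\tau}\le CT^{2\tau+1}=o(\CS(T))$. Apply Theorem \ref{T2}(a) and (c).
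\end{proof}

\subsection{Proofs of Propositions \ref{P1} and \ref{P2}}

\begin{proof}[Proof of Proposition \ref{P1}]
Restrict $d_x$ and $G_s$ to the span of the $e^{-\ii lt}$ with $x(l+1)<1$, and normalize these functions with respect to $d_x$. Applying \eqref{diag} to their Gram matrix with respect to $G_s$, we get
$$
\sum_i\lambda_i^2(x,s)\ge\Big(\int_\T w(s,t)\,\ud t\Big)^{-2}\sum_{i\ge1}\big(1-(xi)^{2p}\big)_+^2 .
$$
Substitute this in \eqref{B} and use Jensen's inequality in $s$. This gives the bound. Equality forces the Gram matrix to be diagonal for almost all $(x,s)$. Letting $x\to0$, we see that $w(s,\cdot)$ is constant for almost every $s$. By symmetry, $w$ is constant. Conversely, constant weights give equality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
For $i\ge1$ let $I_i=[2^{-i},2^{1-i})$, $m_i=4^i$ and $n_i=m_i^8$. Put $w=1$ for $\omega\ge1$, and
$$
w=n_i^{-3/4}+n_i\mathbf 1\{|\sin(n_i\omega)|\le1/n_i\}\qquad\text{for }\omega\in I_i .
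$$
The mean of $w$ over a period $\pi/n_i$ inside $I_i$ is of order one. So $w$ is integrable, and its mean over a subinterval of $I_i$ of length $y$ is at least $cy^{3/4}$. Every interval of length $y$ has a part of length at least $y/4$ inside a single $I_i$ or inside $[1,\pi/2]$. Hence the mean of $w(s,\cdot)$ over any arc of length $y$ is at least $cy^{3/4}$.

If $d_x[c]>0$, then $\|c'\|\le\|c\|/x$, because $p\ge1$. On any arc $I$,
$$
\int_I|c|^2\le2\av{w(s,\cdot)}_I^{-1}\int_Iw|c|^2+C|I|^2\int_I|c'|^2 .
$$
Summing over arcs whose length is a small multiple of $x$ gives $\|c\|^2\le Cx^{-3/4}G_s[c]$. So $\sum_i\lambda_i^2(x,s)\le Cx^{-5/2}$, and $B_p(w)<\infty$.

Now fix $i$, write $m=m_i$ and $n=n_i$, and let $\omega_i$ be the midpoint of $I_i$. With $h_m$ from \eqref{packet}, put $K(\omega)=h_m(2\omega-2\omega_i)$. By \eqref{svd}, there is a polynomial $f$ with
$$
\sin\omega\;\CR f=\sqrt\pi\,e^{\ii(n-1-8m)\varphi}\sin(n\omega)\big(K(\omega)+K(-\omega)\big).
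$$
Its indices satisfy $j-l=n-1-8m$ and $0<l<8m$. So $a_\nu\le8mn$ and $\|\theta\|^2\asymp n$. On $I_i$ we have $w\sin^2(n\omega)\le2n^{-3/4}$. Outside $I_i$, the decay of $h_m$ gives $K(\pm\omega)=O(1/n)$. Hence $G[\theta]\le Cn^{-3/4}$.

Take the real part of $f$ and rescale it to have norm $r=L(8mn)^{-p}$. The result satisfies $A[\theta]\le L^2$ and $G[\theta]\le Cr^2n^{-7/4}$. Let $\e^2=r^2n^{-7/4}\log n$. Then $G[\theta]/\e^2\to0$ as $i\to\infty$, so $\gamma_\e(r)\to1$ along this sequence. On the other hand,
$$
r^{2+3/(2p)}\e^{-2}\asymp n^{1/16}/\log n\longrightarrow\infty,
$$
that is, $r/\e^{4p/(4p+3)}\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} A. Aleman, Hilbert spaces of analytic functions between the Hardy and the Dirichlet space, \emph{Proc. Amer. Math. Soc.} 115 (1992), 97--104.

\bibitem{CT} L. Cavalier and A. B. Tsybakov, Sharp adaptation for inverse problems with random noise, \emph{Probab. Theory Related Fields} 123 (2002), 323--354.

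\bibitem{Cw} M. Cwikel, Weak type estimates for singular values and the number of bound states of Schr\"odinger operators, \emph{Ann. of Math.} 106 (1977), 93--100.

\bibitem{Erm1} M. S. Ermakov, Minimax detection of a signal in Gaussian white noise, \emph{Theory Probab. Appl.} 35 (1990), 667--679.

\bibitem{Erm2} M. S. Ermakov, Minimax detection of signal in weighted Gaussian white noise, \emph{J. Math. Sci.} 137 (2006), 4516--4524.

\bibitem{GK} I. C. Gohberg and M. G. Kre\u\i n, \emph{Theory and Applications of Volterra Operators in Hilbert Space}, Amer. Math. Soc., Providence, 1970.

\bibitem{ILM} Yu. I. Ingster, B. Laurent and C. Marteau, Signal detection for inverse problems in a multidimensional framework, arXiv:1402.4773 (2014).

\bibitem{ISS} Yu. I. Ingster, T. Sapatinas and I. A. Suslina, Minimax nonparametric testing in a problem related to the Radon transform, arXiv:1103.3442 (2011).

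\bibitem{ISS2} Yu. I. Ingster, T. Sapatinas and I. A. Suslina, Minimax signal detection in ill-posed inverse problems, \emph{Ann. Statist.} 40 (2012), 1524--1549.

\bibitem{IS} Yu. I. Ingster and I. A. Suslina, \emph{Nonparametric Goodness-of-Fit Testing under Gaussian Models}, Springer, New York, 2003.

\bibitem{JS} I. M. Johnstone and B. W. Silverman, Speed of estimation in positron emission tomography and related inverse problems, \emph{Ann. Statist.} 18 (1990), 251--280.

\bibitem{KMS} M. Kac, W. L. Murdock and G. Szeg\H o, On the eigen-values of certain Hermitian forms, \emph{J. Rational Mech. Anal.} 2 (1953), 767--800.

\bibitem{LLM} B. Laurent, J.-M. Loubes and C. Marteau, Non asymptotic minimax rates of testing in signal detection with heterogeneous variances, \emph{Electron. J. Stat.} 6 (2012), 91--122.

\bibitem{MS} C. Marteau and T. Sapatinas, Minimax signal detection under weak noise assumptions, arXiv:1611.09008 (2016).

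\bibitem{MMZ} R. K. Mishra, F. Monard and Y. Zou, The $C^\infty$-isomorphism property for a class of singularly-weighted X-ray transforms, arXiv:2203.09861 (2022).

\end{thebibliography}

\end{document}
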